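# Two-variable logic on data trees and branching vector addition systems: short proofs and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacquemard, Segoufin and Dimino state that three problems are inter-reducible: satisfiability of $\mathrm{FO}^2(<,+1,\sim)$ on data trees, emptiness of the automata $\mathrm{DTA}^\#$, and reachability for the counter model EBVASS. We give short proofs of their three reductions. We also show that these reductions do not form a cycle, because the first two rely on different definitions of $\mathrm{DTA}^\#$. We close the cycle for the whole logic on trees of bounded width, and for the logic without following-sibling on all trees. For the whole logic on trees of unbounded width, one reduction remains unproved, both here and in the original paper.

## Introduction

In a data tree every node has a letter from a finite alphabet and a value from an infinite set. The logic $\mathrm{FO}^2(<,+1,\sim)$, written $\mathrm{FO}^2$ below, has two variables, a test for equal values, and the child, descendant, next-sibling and following-sibling relations. We write $\mathrm{FO}^2_-$ for the logic without following-sibling.

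Jacquemard, Segoufin and Dimino [1] translate $\mathrm{FO}^2$ into automata called $\mathrm{DTA}^\#$. They reduce emptiness of these automata to reachability in extended branching vector addition systems with states (EBVASS), and reduce the latter back to the logic.

The automata are defined by closure under certain rewriting rules. These rules are given twice in [1], for forests (Figure 2 there) and for their binary encodings (Figure 5), and the two versions are said to agree. They do not. Call the resulting models $\mathrm{DTA}^\#_f$ and $\mathrm{DTA}^\#_b$. The reduction to EBVASS uses $\mathrm{DTA}^\#_b$, and we show that $\mathrm{DTA}^\#_b$ does not capture $\mathrm{FO}^2$ (Proposition 3). Our result is the following.

**Theorem 1.** *Every $\mathrm{FO}^2$ sentence is effectively equivalent to a $\mathrm{DTA}^\#_f$. The following problems reduce to each other, and to satisfiability of $\mathrm{FO}^2$:*

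1. *satisfiability of $\mathrm{FO}^2_-$ over data forests;*
2. *satisfiability of $\mathrm{FO}^2$ over data forests of width at most $m$, for a given $m\ge2$;*
3. *non-emptiness of $\mathrm{DTA}^\#_b$;*
4. *reachability for EBVASS.*

**This falls short of the equivalence announced in [1].** We neither prove nor refute that $\mathrm{FO}^2$ over forests of unbounded width, or $\mathrm{DTA}^\#_f$, reduces to EBVASS. We do prove each of the three reductions of [1], each for the definition its proof relies on.

Each proof rests on one observation. In Section 2, a set of nodes carries a single value exactly when all its members agree with a chosen leader. This replaces the normal form and the fifteen cases of [1]. In Section 3, only boundedly many values need attention at a node, so one table replaces ten cases and their mirror images. In Section 4, two tokens can be merged at the least common ancestor of the nodes that create them. This removes the pseudo-encodings of [1] and their repair.

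**Related work.** The models and the plan of the reductions come from [1], as do the ideas of marking a data value, counting values by automaton state, and coding a merge by three nodes. Data automata on words are from [2]. Our test for adjacent siblings adapts the colouring arguments of [2, 4]. Coding counters by pairs of equal values is from [2, 3], and the decomposition of two-variable formulas follows [5]. Data trees of bounded depth are treated in [6]. Reachability for plain branching systems was recently shown decidable in [7], which lists the extended model as open. We use none of these results. We know of no earlier report of the mismatch between the two definitions.

## 1. Preliminaries

**Data forests.** A forest is either the empty forest $0$ or has the form $a(s)+t$, where $s,t$ are forests. We write $a$ for $a(0)$. Taking $s$ as left subtree and $t$ as right subtree turns a forest into a binary tree, and our automata run bottom-up on this tree. The roots of a forest count as siblings. The *width* is the largest size of a sibling list.

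In a data forest each node also has a value, and $x\sim y$ means that $x$ and $y$ have the same value. A *class* is an equivalence class of $\sim$. Models and accepted data forests are non-empty.

The only outside facts we need are classical [8]. Regular forest languages are effectively those definable in monadic second-order logic (MSO), and they have computable minimal deterministic automata.

**Automata for data forests.** A *data tree automaton* is a pair $(\mathcal A,\mathcal B)$. The nondeterministic transducer $\mathcal A$ relabels the input without seeing its values. For each value $d$, the *class forest* $t[d]$ is obtained from the relabelled forest $t$ by putting the label $\#$ on every node whose value is not $d$. The input is accepted if, for some output of $\mathcal A$, the automaton $\mathcal B$ accepts all class forests.

It will be convenient to allow $k$ values per node. Let $x$ have output letter $b$, and let $J$ be the set of indices $j$ such that its $j$-th value is $d$. In $t[d]$, the node $x$ is labelled $(b,J)$ if $J\neq\emptyset$, and $\#$ otherwise. Unless we say otherwise, $k=1$.

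**Two kinds of stuttering.** The following rules apply anywhere in a forest. In each of them, $t$ stands for the whole remainder of the sibling list.

$$
\begin{array}{lrcl}
(1)&\#(\#(s))+t&\leftrightarrow&\#(s)+t\\
(2)&\#(s)+\#+t&\leftrightarrow&\#(s)+t\\
(3)&\#+\#(s)+t&\leftrightarrow&\#(s)+t\\
(\mathrm F)&\#(s)+u+t&\leftrightarrow&u+\#(s)+t\\
(\mathrm B)&\#(s)+t&\leftrightarrow&\#(t)+s
\end{array}
$$

The *forest rules* (1), (2), (3), (F) are those of [1, Figure 2]. The *binary rules* (1), (2), (3), (B) are those of [1, Figure 5]. A data tree automaton is a $\mathrm{DTA}^\#_f$ if the language of $\mathcal B$ is closed under the forest rules, and a $\mathrm{DTA}^\#_b$ if it is closed under the binary rules.

The two sets of rules differ: (B) turns $a+\#+b$ into $a+\#(b)$, so a sibling becomes a nephew.

Call a node *visible* if its label is not $\#$. Call a forest *quiet* if it has a first root and that root is labelled $\#$. Write $\equiv$ for equivalence under the binary rules.

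**Lemma 2.**

- (a) *All rules preserve the visible nodes, their labels and the descendant relation between them.*
- (b) *The forest rules also preserve the child and following-sibling relations between visible nodes.*
- (c) *The binary rules preserve the first child and the next sibling of each visible node: each stays absent, stays a $\#$, or stays the same visible node.*
- (d) *Let $u$ have no visible node. Then $u=0$ or $u\equiv\#$. If $v$ is quiet, then $\#(u)+v\equiv v\equiv\#(v)+u$.*

*Proof.* Items (a) and (b) are read off the rules. For (c), both sides of a binary rule start with $\#$, and on both sides $s$ and $t$ hang from $\#$-nodes of the binary tree.

For (d), rule (1) gives $\#(\#)+t\equiv\#+t$ and rule (3) gives $\#+\#\equiv\#$. The first claim follows by induction on $u$. Hence $\#(u)+v\equiv\#+v\equiv v$ by (1) and (3), and (B) gives the last equivalence. ∎

**Proposition 3.** *No $\mathrm{DTA}^\#_b$ recognises the $\mathrm{FO}^2$ property "every $a$-node has a following sibling labelled $b$ with the same value".*

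*Proof.* Suppose $(\mathcal A,\mathcal B)$ does, and let $m$ exceed the number of states of $\mathcal A$. Put $u_0=0$ and

$$u_i=\underbrace{a+\dots+a}_{m}+c+\underbrace{b+\dots+b}_{m}+c(u_{i-1}).$$

In each sibling list of $u_m$, give the $j$-th $a$ and the $j$-th $b$ a common value used nowhere else. Give each $c$ its own value. This forest has the property, so we can fix an accepting run.

As a binary tree, $u_m$ is a path. In each list two $b$-nodes have the same state, so some non-empty block of $b$-nodes is a loop of the run. Two of the $m$ lists have loops on the same state. Cut the loop out of the upper list and insert it, with its values and output letters, next to the loop of the lower list. We obtain an accepting run of $\mathcal A$ on a forest that violates the property.

Now read any class forest along the path. The $c$-nodes have not moved, and each $b$ still comes after its $a$. So the word we read has changed only in the lengths of its maximal blocks of $\#$, none of which appears or vanishes. At each visible node the path continues in the same direction as before. By Lemma 2(d) a block is equivalent to a single $\#$, and by (B) the direction taken at that $\#$ is irrelevant. So $\mathcal B$ still accepts every class forest, a contradiction. ∎

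## 2. From $\mathrm{FO}^2$ to $\mathrm{DTA}^\#$

**Theorem 4.**

- (i) *From an $\mathrm{FO}^2$ sentence one can compute a $\mathrm{DTA}^\#_f$ accepting exactly its models.*
- (ii) *Problems 1 and 2 of Theorem 1 reduce to non-emptiness of $\mathrm{DTA}^\#_b$ with several values per node.*

We first rewrite the sentence so that it only compares nodes within a class. The automata can then be read off the result.

### 2.1 Removing inequality of values

Fix one of the logics $\mathrm{FO}^2$ and $\mathrm{FO}^2_-$. Let $\varepsilon(x,y)$ be a quantifier-free formula built from $=$ and the navigation predicates of that logic. For a set $Y$ of nodes, put

$$
\begin{aligned}
\mathrm{Eq}_\varepsilon(Y)&=\{x:\exists y\in Y,\ \varepsilon(x,y)\wedge x\sim y\},\\
\mathrm{Neq}_\varepsilon(Y)&=\{x:\exists y\in Y,\ \varepsilon(x,y)\wedge x\not\sim y\}.
\end{aligned}
$$

A formula is *basic* if it consists of existential set quantifiers followed by a conjunction of MSO formulas without $\sim$ and equations $X=\mathrm{Eq}_\varepsilon(Y)$. Basic formulas are closed under conjunction and existential set quantification. So a basic formula may guess sets, apply $\mathrm{Eq}$, and make any MSO test.

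**Lemma 5.** *Every sentence of the logic is effectively equivalent to a basic one.*

*Proof.* Relative to $x$, a node $y$ is in exactly one of these *positions*:

- equal, parent, child, previous sibling or next sibling;
- distant ancestor or distant descendant, where *distant* means at least two steps away;
- in $\mathrm{FO}^2$ only, distant left sibling or distant right sibling;
- *unrelated*, meaning none of the above.

We show by induction that, for every formula $\psi(x)$, the statement "$X$ is the set defined by $\psi$" is basic. Atoms and Boolean operations are immediate. A formula $\exists y\,\psi(x,y)$ is a disjunction of formulas

$$\alpha(x)\wedge\exists y\,\bigl(\beta(y)\wedge\varepsilon(x,y)\wedge\delta(x,y)\bigr).$$

Here $\alpha,\beta$ are Boolean combinations of subformulas of $\psi$, the formula $\varepsilon$ is a position, and $\delta$ is $\sim$ or $\not\sim$. It therefore suffices to show that $X=\mathrm{Neq}_\varepsilon(Y)$ is basic for each position $\varepsilon$.

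Put $W(x)=\{y\in Y:\varepsilon(x,y)\}$, and call a set *pure* if all its nodes have the same value. Then $x\in\mathrm{Neq}_\varepsilon(Y)$ exactly when $W(x)\cup\{x\}$ is not pure.

To test purity, take a set $S$ and a relation $\eta$ such that each node $z$ has at most one $y\in S$ with $\eta(z,y)$. Call this $y$ the *leader* of $z$. Then:

> $(*)$ If all nodes of $U$ have the same leader, and this leader lies in $U$, then $U$ is pure if and only if $U\subseteq\mathrm{Eq}_\eta(S)$.

*Neighbours.* For equality, parent, previous sibling and next sibling, $W(x)$ has at most one element. So $x\in\mathrm{Neq}_\varepsilon(Y)$ if and only if $W(x)\neq\emptyset$ and $x\notin\mathrm{Eq}_\varepsilon(Y)$. For the child position, $x$ must have a child in $Y\setminus\mathrm{Eq}_{\mathrm{parent}}(V)$, where $V$ is the set of all nodes.

*Ancestors, siblings and unrelated nodes.* In each case we choose $S$ and $\eta$ so that $(*)$ applies to $W(x)\cup\{x\}$ whenever $W(x)\ne\emptyset$.

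For distant ancestors, let $S$ be the set of topmost nodes of $Y$, and let $\eta$ be ancestor-or-equal. For distant left siblings, let $S$ contain the leftmost $Y$-node of each list, and let $\eta$ be left-sibling-or-equal. Right siblings are symmetric.

For unrelated nodes, write the forest with opening and closing tags. Let $y\lhd x$ mean that $y$ closes before $x$ opens. The unrelated position is the union of the following relations and their mirror images:

- in $\mathrm{FO}^2_-$, the relation "$y$ closes at least two tags before $x$ opens";
- in $\mathrm{FO}^2$, the relations $y\lhd\mathrm{parent}(x)$ and $\mathrm{parent}(y)\lhd x$, each false if the parent does not exist.

Since $\mathrm{Neq}$ distributes over unions of relations, we treat each of these MSO-definable relations separately. For each one, the sets $W(x)$ form a chain under inclusion. So we can guess a singleton $S$ contained in every non-empty $W(x)$, and take $\eta$ to be always true.

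*Descendants.* Let $O=\mathrm{Eq}_\varepsilon(Y)$. A node outside $O$ is in $\mathrm{Neq}_\varepsilon(Y)$ if and only if $W(x)\neq\emptyset$. A node of $O$ is in $\mathrm{Neq}_\varepsilon(Y)$ if and only if $W(x)$ is not pure. Guess the set $M\subseteq O$ of nodes with impure $W(x)$.

The set $W(x)$ only shrinks as $x$ moves down. So it suffices to verify the guess at the lowest nodes of $M$ and at the topmost nodes of $O\setminus M$. Each of these two sets is an antichain $S$. With $\eta$ ancestor-or-equal, a node $x\in S$ leads its whole subtree, so $(*)$ applies to $W(x)\cup\{x\}$. ∎

### 2.2 Building the automata

*Proof of Theorem 4.* Apply Lemma 5. The transducer guesses the sets, checks the MSO conjuncts and writes the sets into the labels. An equation $X=\mathrm{Eq}_\varepsilon(Y)$ can be checked in each class separately. It remains to express the navigation predicates between members of a class using only what the rules preserve.

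**(i)** By Lemma 2(a, b), only next-sibling is missing. Let $p(y)$ be the previous sibling of $y$. Let $g(y)$ be the nearest left sibling of $y$ with the same value, and let $N$ be the set of nodes $y$ for which $g(y)$ exists and equals $p(y)$. The map $g$ is definable from the following-sibling relation in the class forest. Within a class, $y$ is the next sibling of $x$ if and only if $y\in N$ and $x=g(y)$. So it is enough to certify $N$.

The transducer guesses $N$ and a two-colouring $c$ of the nodes. At each node $x$ it also records $c(p(x))$ and whether the next sibling of $x$ is in $N$. The automaton $\mathcal B$ checks two conditions for every $y$:

- if $y\in N$, then $g(y)$ exists and the next sibling of $g(y)$ is in $N$;
- if $y\notin N$ and $g(y)$ exists, then $c(g(y))\neq c(p(y))$.

The correct $N$ passes this test. Indeed, the second condition only asks each node $p(y)$ to differ in colour from one node to its left, so we can colour each list from left to right.

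Conversely, suppose a guess passes. The second condition shows that it omits no node. Suppose it wrongly contains a node, and let $y$ be the leftmost such node in its list. The next sibling $z$ of $g(y)$ is in the guessed set and lies strictly left of $y$. Hence $z\sim p(z)=g(y)\sim y$, contradicting the definition of $g(y)$.

**(ii)** Give each node a second value, meant to be the value of its parent. For each $d$, the automaton $\mathcal B$ checks that:

- if a node has first value $d$, its first child (if any) has second value $d$;
- if a node has second value $d$, so does its next sibling (if any).

These conditions force the intended meaning, and by Lemma 2(c) the binary rules preserve them.

Consider nodes with first value $d$. By Lemma 2(a, c), the descendant and next-sibling relations between them are preserved. Moreover, $y$ is a child of $x$ exactly when $y$ has second value $d$ and $x$ is its nearest proper ancestor with first value $d$. This settles $\mathrm{FO}^2_-$.

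For width at most $m$, add $m$ further values, which must be constant along each sibling list. This is checked as for the second value. The transducer checks the width and records the rank of each node in its list. The automaton $\mathcal B$ checks that a node of rank $j$ has its own value as the $j$-th further value.

A list containing a node with first value $d$ is now entirely visible in $t[d]$. Following-sibling within the class is therefore given by the transitive closure of next-sibling between visible nodes. ∎

## 3. From $\mathrm{DTA}^\#$ to EBVASS

### 3.1 The counter model

An EBVASS has finitely many states, an initial state $q_0$, finitely many counters, transitions, and a set $\chi$ of *merge rules* $(i,j\to l)$ on counters. We view a valuation of the counters as a multiset of tokens.

For valuations $v_1,v_2$, let $v_1\boxplus v_2$ be the set of all valuations obtained as follows. Choose disjoint pairs of tokens, each with one token from $v_1$ and one from $v_2$. Each pair must have types $i$ and $j$, in either order, for some rule $(i,j\to l)$. Replace that pair by a token of type $l$, and keep all unpaired tokens.

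The reachable configurations form the least set that contains $(q_0,0)$ and is closed under two kinds of transition.

- An *$\epsilon$-transition* changes the state, and may add one token or remove one available token of a specified type.
- An *up-transition* $(q_1,q_2)\to q$ leads from $(q_1,v_1)$ and $(q_2,v_2)$ to $(q,v)$, for any $v\in v_1\boxplus v_2$.

The reachability problem asks whether $(q,0)$ is reachable for a given state $q$.

In [1], transitions also read letters, every $\epsilon$-transition updates a counter, and none is taken at the root. These differences are inessential. Letters can be stored in states, an idle step is an increment followed by a decrement, and a final up-transition can be appended.

### 3.2 The reduction

**Theorem 6.** *Non-emptiness of $\mathrm{DTA}^\#_b$, with any number $k$ of values per node, reduces to reachability for EBVASS.*

*Proof.* Replace $\mathcal B$ by the minimal deterministic automaton of its language, so that equivalent forests reach the same state. Then let its states also record whether the forest is empty, quiet or neither. The binary rules respect this information. Write $c[p_1,p_2]$ for the state of $c(s)+t$ when $s$ and $t$ have states $p_1$ and $p_2$.

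By Lemma 2(d), a value that does not occur in a forest has the state of $0$ if the forest is empty, and the state of $\#$ otherwise. If the state of $\#$ is rejecting, no data forest is accepted. So assume it is accepting.

The *census* of a relabelled data forest $t$ has one token for each value $d$ occurring in $t$. The type of this token is the state of $t[d]$. The non-quiet tokens correspond to the values at the first root. There are at most $k$ of them, and there are none exactly when $t$ is empty.

Take one counter per quiet state, and put

$$\chi=\{(p,p'\to\#[p,p']) : p,p'\text{ quiet}\}.$$

By (B), $\#[p,p']=\#[p',p]$.

Consider $t=b(t_1)+t_2$. Call a value *special* if it occurs at the first root of $t$, of $t_1$ or of $t_2$. Any other value occurring in $t$ has a quiet state on each side where it occurs. If it occurs on both sides, its two tokens merge according to $\chi$. If it occurs on one side only, its state is unchanged, by Lemma 2(d).

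We describe the special values by a *table* $T$ with at most $3k$ rows $(p_1,J,p_2)$. Here $p_i$ is the state of the value in $t_i$, or $\bot$ if it does not occur there. The set $J$ lists the positions at which it occurs at the first root of $t$. We require that no row be $(\bot,\emptyset,\bot)$ and that the non-empty sets $J$ partition $\{1,\dots,k\}$.

The *output* of a row is $c[p_1,p_2]$. In this expression $c$ is $(b,J)$ if $J\ne\emptyset$ and $\#$ otherwise, and $\bot$ is read as the state of an absent value on that side. Let $T_1$, $T_2$ and $T_{\mathrm{out}}$ be the multisets of first entries, last entries and outputs, omitting $\bot$.

**Claim.** Fix the letters of $t$. Then $v$ is the census of $t$ for some choice of values if and only if there are censuses $v_1,v_2$ of $t_1,t_2$, for some choices of values, and a table $T$ such that

- $T_i\le v_i$, and $T_i$ contains all non-quiet tokens of $v_i$, for $i=1,2$;
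- $v\in T_{\mathrm{out}}+\bigl((v_1-T_1)\boxplus(v_2-T_2)\bigr)$.

The direction from left to right was shown above. For the converse, realise $v_1$ and $v_2$ with disjoint sets of values, and identify each token with its value. For each merged pair, and each row with entries on both sides, rename the right value to the left one. Take a fresh value for each row $(\bot,J,\bot)$, and fill the first root of $t$ as the sets $J$ prescribe.

The renaming is injective on each side, so it changes no state there. In $t$, the value of each row gets the output of that row, and each merged value gets the state given by $\chi$. Every remaining value is quiet and occurs on one side only, so it keeps its state. This proves the claim.

The EBVASS applies the claim at every node. Its main states are pairs $(r,h)$. Here $r$ is a state of a deterministic automaton for the outputs of $\mathcal A$, and $h$ is the non-quiet part of the census. The quiet part is held in the counters, and the initial state corresponds to the empty forest.

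Consider each choice of $(r_1,h_1)$, $(r_2,h_2)$, $b$ and $T$ in which $h_i$ is the non-quiet part of $T_i$. Using fresh intermediate states, the EBVASS does the following:

1. It removes the quiet part of $T_i$ on side $i$.
2. It performs an up-transition.
3. It adds the quiet part of $T_{\mathrm{out}}$ and enters $(r,h)$, where $r$ is determined by $b,r_1,r_2$ and $h$ is the non-quiet part of $T_{\mathrm{out}}$.

By induction, $((r,h),v)$ is reachable exactly when some data forest has state $r$ and census $h+v$.

Finally, add a state $q$ in which tokens of accepting types can be removed. It can be entered from $(r,h)$ when $r$ is accepting and $h$ is non-empty and contains only accepting states. Then $(q,0)$ is reachable if and only if $(\mathcal A,\mathcal B)$ accepts some data forest. ∎

## 4. From EBVASS to $\mathrm{FO}^2$

**Theorem 7.** *Reachability for EBVASS reduces to satisfiability of $\mathrm{FO}^2_-$ sentences whose models all have width at most two. It also reduces to non-emptiness of $\mathrm{DTA}^\#_b$ and of $\mathrm{DTA}^\#_f$.*

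*Proof.* Fix an EBVASS and a target state $q$. A *skeleton* is a tree labelled by states and transitions, with $q_0$ at the leaves and $q$ at the root. Its binary nodes follow up-transitions and its unary nodes follow $\epsilon$-transitions. Unary nodes that change counter $i$ are marked $\mathrm{inc}_i$ or $\mathrm{dec}_i$.

In addition, for any rule $\theta=(i,j\to l)$, we may insert two consecutive unary nodes that keep the state: a node $\mathrm{merge}_\theta$ and, as its parent, a node $\mathrm{inc}_l$.

A skeleton with values is *valid* if each class has one of three shapes:

- a single node not marked inc, dec or merge;
- a node $\mathrm{inc}_i$ and an ancestor $\mathrm{dec}_i$;
- two nodes $\mathrm{inc}_i$ and $\mathrm{inc}_j$, neither an ancestor of the other, and a common ancestor $\mathrm{merge}_\theta$ with $\theta=(i,j\to l)$.

We claim that $(q,0)$ is reachable if and only if a valid skeleton exists.

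Given a run, insert one pair of nodes for each merge, just above the binary node where the merge occurs. Every token is created at an inc node. Since the run ends with zero counters, every token is consumed at a dec or merge node. Put each consuming node in a class with the creators of the tokens it consumes. Two merged tokens come from different subtrees of a binary node, so the skeleton is valid.

Conversely, take a valid skeleton. For each class of three nodes, perform its merge at the least common ancestor of the two inc nodes. This ancestor is binary and lies strictly below the merge node. The resulting token is therefore created below the inserted inc node that stands for it, and we carry it up to that node.

Every token is thus present at its inc node, and is used exactly once, strictly higher up. Two tokens to be merged reach their binary node from different sides. Erasing the inserted nodes leaves a run that ends in $(q,0)$. This proves the claim.

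It remains to define validity. Let each label also record whether the node is an only child, the first of two or the second of two. Being a skeleton is then a condition on adjacent nodes, expressible in $\mathrm{FO}^2_-$.

Let each label further name the shape of its class and the role of the node in that shape. Validity amounts to three two-variable conditions:

- nodes with equal values name the same shape;
- distinct nodes with equal values have distinct roles, and are related by ancestry as the shape prescribes;
- each node shares its value with a node of every role of its shape.

For the automata, let $\mathcal A$ check the skeleton and let $\mathcal B$ check the shapes. The shapes mention only the descendant relation, so by Lemma 2(a) the language of $\mathcal B$ is closed under all five rules. ∎

*Proof of Theorem 1.* The first sentence is Theorem 4(i). Problems 1, 2 and 3 reduce to problem 4 by Theorems 4(ii) and 6. Theorem 7 reduces problem 4 to each of them, and to satisfiability of $\mathrm{FO}^2$. ∎

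## 5. Conclusion

The equivalence of [1] holds, with short proofs, whenever following-sibling is absent or the width is bounded. In general we have the chain of reductions

$$\mathrm{FO}^2_-\ \equiv\ \mathrm{DTA}^\#_b\ \equiv\ \mathrm{EBVASS}\ \le\ \mathrm{FO}^2\ \le\ \mathrm{DTA}^\#_f .$$

Whether the last two can be reversed is left open.

Informally, the difficulty is that $\mathrm{FO}^2$ can require a token to be consumed in the sibling list where it was created. This acts as a zero test at the end of every list, and an EBVASS has no evident way to perform such tests. By Proposition 3, a reduction for the whole logic cannot pass through an equivalent $\mathrm{DTA}^\#_b$.
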